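\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXPSPACE}{\mathbf{EXPSPACE}}

\title{Fair Simulation on One-Counter Nets\\ and Two-Sided Energy Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games on finite graphs in which each player owns an energy counter. A player whose counter becomes negative loses, and infinite plays are decided by a parity condition. These games contain fair simulation between one-counter nets, whose decidability was, to our knowledge, open.

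We first prove a belt theorem for every prefix-independent Borel winning condition: in an arena with $n$ vertices, each vertex has a critical share of the total energy, with denominator at most $n$, and a player who exceeds her critical share by more than $n$ units wins. For parity conditions we then compute these shares in polynomial space. Consequently, fair simulation on one-counter nets is effectively semilinear. It is PSPACE-complete for unary counter updates and EXPSPACE-complete for binary ones.
\end{abstract}

\section{Introduction}

One-counter nets are finite automata with a non-negative counter that cannot be tested for zero. Although trace inclusion between them is undecidable~\cite{HMT13}, Abdulla and \v{C}er\={a}ns showed that simulation is decidable~\cite{AC98}. The reason is geometric. For each pair of control states, the boundary between the pairs of counter values that are in simulation and those that are not runs inside a belt of rational slope~\cite{JMS99,JKM00}. Hofman, Lasota, Mayr, and Totzke proved polynomial bounds in this \emph{belt theorem} and placed strong and weak simulation in $\PSPACE$~\cite{HLMT16}, matching a lower bound of Srba~\cite{Srba09}. Jan\v{c}ar, Osi\v{c}ka, and Sawa later simplified the proof and settled the case of binary updates~\cite{JOS23}.

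These results do not take acceptance conditions into account. For systems with B\"uchi acceptance, the appropriate notion is fair simulation~\cite{HKR02,EWS05}, in which Duplicator also has to answer accepting runs by accepting runs. To the best of our knowledge, it was open whether fair simulation is decidable for one-counter nets. B\"uchi acceptance is not a harmless addition to one-counter systems: for instance, it makes equivalence of deterministic one-counter automata undecidable~\cite{BGHH17}.

In this work, we solve the problem in a symmetric and more general form. In a \emph{two-sided energy game}, each player owns a counter, which is updated along the edges of a finite arena. Whoever runs out of energy loses. If nobody does, a winning condition on the sequence of vertices decides the play. For parity conditions, we show that determining the winner is $\PSPACE$-complete and that the winning regions are effectively semilinear. The same follows for fair simulation.

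The known methods for simulation rely on Spoiler having to win in finite time, and they do so in two places. First, the proofs of the belt theorem use induction on the number of rounds Spoiler needs, or let Duplicator win by repeating harmless cycles. Second, the algorithms guess the relation and verify it locally, which is sound for a greatest fixed point. Neither is available when both players can win infinite plays.

To overcome the first obstacle, we start from the \emph{black-white vector travel} of Jan\v{c}ar, Osi\v{c}ka, and Sawa~\cite{JOS23}. Their lemma is proved by ranks, but it holds for all prefix-independent Borel conditions, as one sees by playing two winning strategies against each other. We show that this lemma alone implies the belt theorem. The main step fixes one extremal configuration for each vertex and bounds the boundary of the winning region by the cycles of a finite weighted graph. To overcome the second obstacle, we compute the slopes of the belts by a recursion on the largest color, in the manner of Zielonka's algorithm~\cite{Zielonka98}. A candidate slope is certified by solving a parity game on a one-counter graph, which is possible in polynomial space~\cite{Serre06}. The idea of encoding belts by a single counter goes back to Jan\v{c}ar, Ku\v{c}era, and Moller~\cite{JKM00}.

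Earlier work on energy games covers either parity conditions or counters for both players. Energy parity games~\cite{CD12} and their multi-dimensional version~\cite{AMSS13} constrain the energy of one player only. Kupferman and Shamash Halevy~\cite{KS22} give both players energy vectors, with all infinite plays won by the system, and show that these games are decidable if and only if each player has a single counter. Thus, the number of counters in our result cannot be increased. Finally, Abdulla et al.~\cite{AAHMKT14} solve energy games on one-counter graphs with zero tests, again with all infinite plays won by the same player.

After the definitions in Section~\ref{sec:defs}, we prove the belt theorem in Section~\ref{sec:belts}. Section~\ref{sec:trunc} solves games whose belts are known, and Section~\ref{sec:thresholds} computes the belts. Section~\ref{sec:sim} derives the results on simulation.

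\section{Definitions}\label{sec:defs}

Let $\N=\{0,1,\dots\}$, and let $F_n$ be the set of fractions in $[0,1]$ with denominator at most $n$.

An \emph{arena} consists of a finite set $V$ of vertices, partitioned into those of Player~$0$ (she) and those of Player~$1$ (he), and a set of edges. Each edge has a source, a target, and an \emph{effect} in $\{(0,0),(\pm1,0),(0,\pm1)\}$. Every vertex is the source of some edge. The effect of a path is the sum of the effects of its edges. A \emph{game} $\G$ consists of an arena and a Borel set $\Win\subseteq V^\omega$ that is \emph{prefix-independent}, i.e., closed under adding and removing finite prefixes. It is a \emph{parity game} if there is a coloring $\Omega\colon V\to\N$ such that $\Win$ consists of the sequences whose largest recurring color is even.

A \emph{point} is a pair $p=(x,y)$ in $\N^2$, in $\{-1\}\times\N$, or in $\N\times\{-1\}$. Points of the last two kinds are \emph{terminal}. We write $x(p)$ and $y(p)$ for the coordinates, where $x$ is the energy of Player~$1$ and $y$ that of Player~$0$. A \emph{configuration} is a pair $(v,p)$ of a vertex and a point. If $p$ is not terminal, the owner of $v$ picks an outgoing edge, and the play proceeds to its target, with the effect added to $p$. If $p$ is terminal, the play ends, and the player whose energy is $-1$ loses. Player~$0$ wins an infinite play if its sequence of vertices is in $\Win$.

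Strategies may depend on the whole history. By Borel determinacy~\cite{Martin75}, one of the players has a winning strategy from each configuration. We call the configuration \emph{black} if this is Player~$0$, and \emph{white} otherwise. By prefix-independence, a play consistent with a winning strategy stays in the winning region of that player. Black configurations have $y\ge0$, and white ones have $x\ge 0$.

\subsection{Thresholds}

The \emph{level} of $p=(x,y)$ is $|p|=x+y$. For $\alpha\in[0,1]$, its \emph{$\alpha$-offset} is
\[ o_\alpha(p)=y-\alpha|p|=(1-\alpha)y-\alpha x . \]
This is the amount by which the energy of Player~$0$ exceeds an $\alpha$-share of the total.

\begin{rem}\label{rem:offset}
A move changes the level and every offset by at most one. Terminal points with $x=-1$ have non-negative offsets, and those with $y=-1$ have non-positive offsets. For $p\in\N^2$, the offset $o_\alpha(p)$ is non-increasing in $\alpha$.
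\end{rem}

We call $\alpha$ a \emph{threshold} of $v$ if there is a constant $c$ such that $(v,p)$ is black whenever $o_\alpha(p)>c$, and white whenever $o_\alpha(p)<-c$. For $\lambda<\alpha$ and every $c$, there are points with $o_\lambda(p)>c$ and $o_\alpha(p)<-c$. This yields the following.

\begin{rem}\label{rem:unique}
If $\alpha$ is a threshold of $v$ and $(v,p)$ is black whenever $o_\lambda(p)$ is large enough, then $\alpha\le\lambda$. In particular, $v$ has at most one threshold, which we denote by $\theta(v)$.
\end{rem}

The \emph{dual} game is obtained by exchanging the players and the coordinates and by complementing $\Win$. This exchanges black and white, and turns $o_\alpha$ into $-o_{1-\alpha}$.

\begin{exa}\label{exa:pay}
In the game of Figure~\ref{fig:pay}, each player loses by staying at their own vertex forever. So the players pay one unit in turn, and $(u,(x,y))$ is black if and only if $y>x$. Both thresholds are $\frac12$. If all infinite plays were won by Player~$0$, she would win by staying at $u$, and both thresholds would be $0$.
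\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node[circle,draw,minimum size=1cm] (u) at (0,0) {$u:1$};
\node[rectangle,draw,minimum size=.95cm] (v) at (3.5,0) {$v:2$};
\path[->] (u) edge[bend left=20] node[above] {$(0,-1)$} (v)
          (v) edge[bend left=20] node[below] {$(-1,0)$} (u)
          (u) edge[loop left] node {$(0,0)$} ()
          (v) edge[loop right] node {$(0,0)$} ();
\end{tikzpicture}
\caption{Player~$0$ owns $u$, of color $1$. Player~$1$ owns $v$, of color $2$.}
\label{fig:pay}
\end{figure}

\section{Belts for Prefix-Independent Winning Conditions}\label{sec:belts}

In this section, we fix a game with $n$ vertices and an arbitrary prefix-independent Borel winning condition. We show that thresholds exist, and then bound the width and the slope of the belts.

\subsection{Playing Two Winning Strategies against Each Other}

The following extension of the vector travel of~\cite{JOS23} is the only place in this section where we refer to strategies.

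\begin{lem}\label{lem:travel}
Let $(v,p)$ be black and $(v,p')$ white. There is a path $v=v_0,\dots,v_k$ in the arena with the following property. If $p_i$ and $p_i'$ are obtained from $p$ and $p'$ by adding the effect of its first $i$ edges, then every $(v_i,p_i)$ is black, every $(v_i,p_i')$ is white, and $x(p_k)=-1$ or $y(p_k')=-1$.
\end{lem}

\begin{proof}
Let Player~$0$ choose edges according to a strategy that is winning from $(v,p)$, and Player~$1$ according to a strategy that is winning from $(v,p')$. Continue as long as neither $p_i$ nor $p_i'$ is terminal. Both strategies stay in their winning regions. If the path were infinite, its vertex sequence would be both in $\Win$ and in its complement. So it ends at some index $k$, where the black or the white configuration is terminal.
\end{proof}

We call such a path a \emph{travel} of $(p,p')$ from $v$. The difference $p_i'-p_i$ is constant along it. Hence,
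\begin{equation}\label{eq:end}
y(p)\le y(p') \;\Longrightarrow\; x(p_k)=-1, \qquad\qquad x(p)\ge x(p')\;\Longrightarrow\; y(p_k')=-1 .
\end{equation}
The two premises cannot both hold, as they would give $y(p_k)\le y(p_k')=-1$. Thus, a black configuration stays black if $x$ is decreased or $y$ is increased.

For $t\in\N$, let $g_v(t)\in\{0,\dots,t+1\}$ be the least $y$ such that $(v,(t-y,y))$ is black. By the monotonicity just shown, $g_v$ is non-decreasing, and a configuration $(v,p)$ of level $t$ is black if and only if $y(p)\ge g_v(t)$. Let
\[ z_v^\alpha(t)=g_v(t)-\alpha t . \]
At vertex $v$ and level $t$, the least $\alpha$-offset of a black point is $z_v^\alpha(t)$, and the largest $\alpha$-offset of a white point is $z_v^\alpha(t)-1$. Let $U_\alpha$ be the set of vertices $v$ for which $z_v^\alpha$ is bounded from above, and $L_\alpha$ the set of those for which it is bounded from below. Then $\alpha$ is the threshold of $v$ if and only if $v\in U_\alpha\cap L_\alpha$.

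\subsection{Existence of Thresholds}

We say that $\alpha$ is \emph{separating} if $U_\alpha\cup L_\alpha=V$. For the next three lemmas, fix a separating $\alpha$, write $o=o_\alpha$ and $z_v=z_v^\alpha$, and let $R=V\setminus L_\alpha$. Also fix $C\ge0$ such that white points at vertices in $U_\alpha$ have offset at most $C$, and black points at vertices in $L_\alpha$ have offset at least $-C$.

\begin{lem}\label{lem:norecovery}
Let $(v,p)$ be black with $o(p)<-C$, and let $(v,p')$ be white with $|p'|\ge|p|$. Then $o(p')\le o(p)+2C+1$.
\end{lem}

\begin{proof}
Assume $o(p')-o(p)>2C+1$. Then $y(p')-y(p)=o(p')-o(p)+\alpha(|p'|-|p|)>0$. By~\eqref{eq:end}, a travel of $(p,p')$ ends with $x(p_k)=-1$, so $o(p_k)\ge0$. Let $i<k$ be the last index with $o(p_i)<-C$. Then $o(p_i)\ge-C-1$, and hence $o(p_i')>C$. So $v_i$ is neither in $L_\alpha$ nor in $U_\alpha$, a contradiction.
\end{proof}

In particular, $z_v(s)<-C$ implies $z_v(t)\le z_v(s)+2C+2$ for all $t\ge s$. Therefore $z_r(t)\to-\infty$ for every $r\in R$. Fix $t_0$ such that $z_r(t)<-3C-3$ for all $r\in R$ and all $t\ge t_0$. We show next that from level $t_0$ on, the vertices in $R$ can be compared without regard to the other vertices.

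\begin{lem}\label{lem:compare}
For all $r\in R$ and $t_0\le s\le t$,
\[ g_r(t+1)-g_r(s+1)\;\le\;\max_{r'\in R}\,\bigl(g_{r'}(t)-g_{r'}(s)\bigr). \]
\end{lem}

\begin{proof}
Let $\delta\ge0$ be the right-hand side, and assume that the inequality fails. Let $p$ be the point of level $s+1$ with $y(p)=g_r(s+1)$, and $p'$ the point of level $t+1$ with $y(p')=y(p)+\delta$. Then $(r,p)$ is black and $(r,p')$ is white. Consider a travel of $(p,p')$ from $r$. By~\eqref{eq:end}, we have $o(p_k)\ge0$.

We claim that $o(p_i)<-C$, and hence $v_i\in R$, whenever $p_0,\dots,p_{i-1}$ all have level larger than $s$. For $i=0$, this holds by the choice of $t_0$. Now assume $o(p_i)<-C$ and $|p_i|>s$. Then $v_i\in R$ and $|p_i'|>t$. We apply Lemma~\ref{lem:norecovery} to $p_i'$ and the lowest black point of level $t$ at $v_i$, and obtain
\[ o(p_i')\le z_{v_i}(t)+2C+1 . \]
On the other hand, the definition of $\delta$ gives
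\[ o(p_i')-o(p_i)=\delta-\alpha(t-s)\ge z_{v_i}(t)-z_{v_i}(s). \]
Together, $o(p_i)\le z_{v_i}(s)+2C+1<-C-2$. So $o(p_{i+1})<-C$, which proves the claim.

Since $o(p_k)\ge0$, there is a first index $j$ with $|p_j|=s$, and $v_j\in R$ by the claim. Then $|p_j'|=t$ and
\[ y(p_j')=y(p_j)+\delta\ge g_{v_j}(s)+\delta\ge g_{v_j}(t). \]
Thus $(v_j,p_j')$ is black, a contradiction.
\end{proof}

So far, we only know that $g_r(t)$ falls behind $\alpha t$, possibly very slowly. We now choose one reference level for each vertex and use integrality to show that it falls behind at a linear rate. The choice of these levels is borrowed from the usual construction of sub-eigenvectors of monotone homogeneous maps (cf.~\cite{GG04}).

\begin{lem}\label{lem:descent}
Assume $\alpha>0$, and let $\beta$ be the largest element of $F_n$ below $\alpha$. Then $R\subseteq U_\beta$.
\end{lem}

\begin{proof}
Choose $t_1>t_0$ with $z_r(t_1)<z_r(t_0)$ for all $r\in R$. Let $m_r$ be the minimum of $z_r$ on $\{t_0,\dots,t_1\}$, and let $t_r>t_0$ be the first level in this interval at which it is attained. Consider the complete directed graph on $R$, with loops, and with the integer weights
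\[ \wt(r,r')=g_r(t_r)-g_{r'}(t_r-1). \]
Lemma~\ref{lem:compare} with $s=t_r-1$ yields
\begin{equation}\label{eq:maxplus}
g_r(t+1)\le\max_{r'\in R}\bigl(\wt(r,r')+g_{r'}(t)\bigr)\qquad\text{for all } t\ge t_1 .
\end{equation}
Moreover,
\[ \wt(r,r')-\alpha=m_r-z_{r'}(t_r-1)\le m_r-m_{r'}, \]
and the inequality is strict if $t_r\le t_{r'}$. Every cycle has an edge $(r,r')$ with $t_r\le t_{r'}$, so every cycle has mean weight less than $\alpha$. The mean weight of a simple cycle has denominator at most $n$, so it is at most $\beta$. By removing simple cycles, we see that every walk of length $\ell$ has weight at most $\beta\ell+O(1)$. Iterating~\eqref{eq:maxplus} gives $g_r(t_1+\ell)\le\beta\ell+O(1)$.
\end{proof}

\begin{cor}\label{cor:exist}
Every vertex has a threshold, and it belongs to $F_n$.
\end{cor}

\begin{proof}
We have $U_1=V$, so $1$ is separating. If $\beta<\alpha$ are consecutive in $F_n$ and $\alpha$ is separating, then Lemma~\ref{lem:descent} gives $V=L_\alpha\cup U_\beta\subseteq L_\beta\cup U_\beta$. So all elements of $F_n$ are separating. Given $v$, let $\beta$ be the largest element of $F_n$ with $v\in L_\beta$, which exists as $L_0=V$. If $\beta=1$, then $v\in U_\beta$. Otherwise, $v\in U_\beta$ follows from Lemma~\ref{lem:descent}, applied to the successor of $\beta$ in $F_n$.
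\end{proof}

\subsection{Width and Slope of the Belts}

As in~\cite{JOS23}, we derive the quantitative bounds from the qualitative statement. In both of the following proofs, we let a pair of points with extremal offsets travel, and observe that it remains extremal.

\begin{lem}\label{lem:width}
If $(v,p)$ is white, then $o_{\theta(v)}(p)\le n$. If $(v,p)$ is black, then $o_{\theta(v)}(p)\ge-n$.
\end{lem}

\begin{proof}
By duality, it suffices to consider white configurations. Let $\alpha$ be the threshold of some vertex, let $S=\{v\mid\theta(v)=\alpha\}$, and let $m$ be the number of vertices with a smaller threshold. Write $o=o_\alpha$ and $z_v=z_v^\alpha$. We show by induction on $\alpha$ that white points at vertices $v$ with $\theta(v)\le\alpha$ have offset at most $m+|S|$. If $\theta(v)<\alpha$, then the induction hypothesis and Remark~\ref{rem:offset} even give the bound $m$. If $\alpha=1$, then white points have offset $-x\le0$. So let $\alpha<1$.

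For $v\in S$, the function $z_v$ takes finitely many values, as it is bounded and $\alpha$ is rational. Let $h_v$ be the largest offset of a white point at $v$, and let $\ell_v=\liminf_t z_v(t)$. Assume that some $h_v$ exceeds $m+|S|$. Then one of the $|S|$ intervals $(m+i,m+i+1]$ with $0\le i<|S|$ contains none of the numbers $h_v$. Call it $(\gamma,\gamma+1]$, and let
\[ H=\{v\in S\mid h_v>\gamma\}=\{v\in S\mid h_v>\gamma+1\}\neq\emptyset . \]
Choose $t_0$ such that for all $t\ge t_0$, we have $z_v(t)\ge\ell_v$ if $v\in S$, and $z_v(t)>1+\max_{u\in S}\ell_u$ if $\theta(v)>\alpha$.

Let $v\in H$ maximize $D=h_v-\ell_v$. At $v$, pick a white point $p'$ of offset $h_v$, and a black point $p$ of offset $\ell_v$ with $|p|-|p'|>t_0$ and $x(p)\ge x(p')$. This is possible because $\ell_v$ is attained at arbitrarily large levels and $\alpha<1$. In a travel of $(p,p')$, every $p_i$ has level at least $t_0$. We show by induction that
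\[ v_i\in H,\qquad o(p_i')=h_{v_i},\qquad o(p_i)=\ell_{v_i}. \]
Assume that this holds for $i<k$. Then $o(p_{i+1}')>\gamma\ge m$, which excludes $\theta(v_{i+1})<\alpha$. Also, $o(p_{i+1})\le\ell_{v_i}+1$, which excludes $\theta(v_{i+1})>\alpha$. So $v_{i+1}\in S$, and then $v_{i+1}\in H$ due to $o(p_{i+1}')>\gamma$. Now $o(p_{i+1}')\le h_{v_{i+1}}$ and $o(p_{i+1})\ge\ell_{v_{i+1}}$, while $o(p_{i+1}')-o(p_{i+1})=D$. By maximality of $D$, both inequalities are equalities.

Hence $o(p_k')>\gamma\ge0$. But $y(p_k')=-1$ by~\eqref{eq:end}, which contradicts Remark~\ref{rem:offset}.
\end{proof}

\begin{lem}\label{lem:slope}
If $\alpha\in(0,1)$ is the threshold of a vertex, then the arena has a simple cycle whose effect $(a,b)$ satisfies $a+b<0$ and $\alpha=b/(a+b)$.
\end{lem}

\begin{proof}
Define $S$, $o$, $z_v$, and $\ell_v$ as before, but now let $h_v=\limsup_t z_v(t)-1$ for $v\in S$. By Lemma~\ref{lem:width}, $\ell_v$ and $h_v$ lie in $[-n-1,n+1]$. Choose $t_0$ such that for all $t\ge t_0$:
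\begin{itemize}
\item $\ell_v\le z_v(t)\le h_v+1$ if $v\in S$;
\item $z_v(t)>n+2$ if $\theta(v)>\alpha$, and $z_v(t)<-n-2$ if $\theta(v)<\alpha$;
\item the terminal points of level $t$ have offsets outside $[-n-2,n+2]$.
\end{itemize}
Let $v\in S$ maximize $h_v-\ell_v$. At $v$, pick a black point $p$ of offset $\ell_v$ and a white point $p'$ of offset $h_v$, both of level at least $t_0+n$, and consider a travel.

As long as the level has not dropped by more than $n$, we have $v_i\in S$, $o(p_i)=\ell_{v_i}$, and $o(p_i')=h_{v_i}$. Indeed, if this holds for $i$, then $o(p_{i+1})\le n+2$ and $o(p_{i+1}')\ge-n-2$ force $v_{i+1}\in S$, and maximality yields the two equalities as in the previous proof. None of these points is terminal. So there is a first index $j$ with $|p_j|=|p|-n$.

Decompose the path $v_0,\dots,v_j$ into simple cycles and a simple path. The latter has fewer than $n$ edges, so one of the cycles has an effect $(a,b)$ with $a+b<0$. The edge from $v_i$ to $v_{i+1}$ changes the offset by $\ell_{v_{i+1}}-\ell_{v_i}$. Hence the cycle does not change the offset, i.e., $b-\alpha(a+b)=0$.
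\end{proof}

Corollary~\ref{cor:exist} and Lemmas~\ref{lem:width} and~\ref{lem:slope} together give the belt theorem.

\begin{thm}\label{thm:belt}
In a game with $n$ vertices and a prefix-independent Borel winning condition, every vertex $v$ has a threshold $\theta(v)\in F_n$. Player~$0$ wins from $(v,p)$ if $o_{\theta(v)}(p)>n$, and Player~$1$ wins if $o_{\theta(v)}(p)<-n$. Every threshold other than $0$ and $1$ equals $b/(a+b)$ for the effect $(a,b)$ of a simple cycle.
\end{thm}

\section{Solving Truncated Games via One-Counter Parity Games}\label{sec:trunc}

From now on, we consider parity games. In this section, we show how to solve them when play is confined to given belts.

Let $\G$ have $N$ vertices, and let $\eta\colon V\to F_N$ and $w\in\N$. The \emph{truncated game} $\G[\eta,w]$ is played like $\G$, but it stops at the first configuration $(v,p)$ with $|o_{\eta(v)}(p)|>w$. Player~$0$ then wins if this offset is positive, and Player~$1$ wins otherwise. By Remark~\ref{rem:offset}, this agrees with the rule for terminal points.

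\begin{rem}\label{rem:trunc}
If $w\ge N$, then $\G$ and $\G[\theta,w]$ have the same winning regions. Indeed, a winning strategy in $\G$ stays in its winning region. So, by Theorem~\ref{thm:belt}, the play can only be stopped in favor of its owner.
\end{rem}

A \emph{one-counter parity game} has finitely many control states, each with an owner and a color, and a counter ranging over $\N$. Its rules change the counter by at most one and may test it for zero. Serre~\cite{Serre06} proved that the winner of such a game, from a given control state with counter value zero, can be determined in space polynomial in the size of the game.

\begin{lem}\label{lem:trunc}
Given a parity game $\G$, a function $\eta$, and $w$ in unary, the following can be decided in polynomial space.
\begin{enumerate}
\item Who wins $\G[\eta,w]$ from a configuration given in binary?
\item Given a vertex $v$ and a natural number $c\le w$, does Player~$0$ win $\G[\eta,w]$ from every $(v,p)$ with $o_{\eta(v)}(p)>c$?
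\end{enumerate}
Furthermore, the winning regions of $\G[\eta,w]$ are effectively semilinear.
\end{lem}

\begin{proof}
We encode a configuration $(v,p)$ at which the play continues by the triple $(v,o,t)$, where $o=o_{\eta(v)}(p)$ and $t=|p|$. The triple determines $p$, since $y=o+\eta(v)t$ and $x=(1-\eta(v))t-o$. Let $P$ be the set of pairs $(v,o)$ that occur in such triples. It has at most $N(2wN+1)$ elements, each of which occurs at arbitrarily large levels.

Let $T=N^2(2w+2)$, and consider a move from $(v,o,t)$ with $t\ge T$ along an edge to $v'$. We show that its result depends only on $(v,o)$ and the edge, apart from the change of $t$ by at most one.
\begin{itemize}
\item If $\eta(v')\neq\eta(v)$, these fractions differ by at least $1/N^2$. Thus $o_{\eta(v')}(p)=o+(\eta(v)-\eta(v'))t$ has absolute value at least $w+2$. The play stops after the move, and the sign of $\eta(v)-\eta(v')$ determines the winner.
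\item If $\eta(v')=\eta(v)$, the new offset is determined by $o$ and the edge. The same is true for whether the new point is terminal: we have $y=o$ if $\eta(v)=0$ and $y\ge1$ otherwise, and we have $x=-o$ if $\eta(v)=1$ and $x\ge1$ otherwise.
\end{itemize}
We use these rules for all elements of $P\times\{T,T+1,\dots\}$, and add two sinks for finished plays. Triples below level $T$ that encode no configuration are sent to either sink. This is harmless, as no triple that encodes a configuration leads to one that does not. By storing $\min(t,T)$ in the control state, we obtain a one-counter parity game of polynomial size.

Let $X_t\subseteq P$ be the set of pairs from which Player~$0$ wins at level $t$. By Serre's theorem, $X_0,\dots,X_T$ can be computed in polynomial space. For $X\subseteq P$, consider the one-counter game that uses the rules for large levels until the counter reaches zero, at which point Player~$0$ wins if and only if the current pair is in $X$. Let $\varphi(X)$ be the set of pairs from which she wins this game with counter value one. The map $\varphi$ is computable in polynomial space as well. Cutting plays from level $t+1$ at their first visit to level $t$ and using prefix-independence, we obtain
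\[ X_{t+1}=\varphi(X_t)\qquad\text{for all } t\ge T. \]
So $X_t$ can be computed in polynomial space by iterating $\varphi$, keeping only the current set and a binary counter. This proves the first item.

Let $d$ be the denominator of $\eta(v)$. For $t\ge T$, whether $(v,o,t)$ encodes a configuration depends only on $o$ and on $t\bmod d$. The sequence $(X_t,\,t\bmod d)_{t\ge T}$ repeats a value within $d\cdot2^{|P|}$ steps and is periodic from then on. This gives effective semilinearity. For the second item, it suffices to inspect the triples $(v,o,t)$ with $c<o\le w$ and $t\le T+d\cdot2^{|P|}$, since all points with offset larger than $w$, and all terminal points with positive offset, are won by Player~$0$.
\end{proof}

\section{Solving Two-Sided Energy Parity Games via Truncated Games}\label{sec:thresholds}

It remains to compute the thresholds. They cannot simply be guessed and tested for consistency with the truncated game, since that game awards the win outside the belts without any justification. In Example~\ref{exa:pay}, for instance, the guess $\eta\equiv0$ declares Player~$0$ the winner whenever $y>w$. We obtain the missing justification from a game in which one vertex has been cut off.

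Fix a parity game $\G$ with vertices $v_1,\dots,v_n$, where $\Omega(v_1)\ge\dots\ge\Omega(v_n)$. For $\lambda=b/d\in F_n$ in lowest terms, the \emph{drain} $D_\lambda$ is a cycle of $d$ new vertices of color $0$, one of which is its entry. It has $b$ edges with effect $(0,-1)$ and $d-b$ edges with effect $(-1,0)$. Every play in $D_\lambda$ is finite, and its $\lambda$-offset stays within $d$ of the initial value. By Remark~\ref{rem:offset}, all vertices of $D_\lambda$ have threshold $\lambda$.

A \emph{variant of depth $i$} is obtained from $\G$ by adding all drains and, for each $j\le i$, redirecting all edges with target $v_j$ to the entry of some drain. Effects are left unchanged, and $v_j$ keeps its outgoing edges. All variants have the same $N$ vertices, where $N$ is polynomial in $n$. Each simple cycle of a variant is a drain or a simple cycle of $\G$. Thus, by Theorem~\ref{thm:belt}, the thresholds of all variants belong to $F_n$.

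Let $\K$ be a variant of depth $i<n$ with threshold function $\theta$, and let $v=v_{i+1}$. For $\lambda\in F_n$, let $\K_\lambda$ be the variant of depth $i+1$ in which the edges with target $v$ are redirected to $D_\lambda$, and let $\theta_\lambda$ be its threshold function. Let $w=3N+1$.

\begin{lem}\label{lem:transfer}
If $o_{\theta_\lambda(u)}(p)>w$, then Player~$0$ has a strategy in $\K$ from $(u,p)$ such that each consistent play is won by her or reaches, after at least one move, a configuration $(v,p')$ with $o_\lambda(p')>N$. Dually, if $o_{\theta_\lambda(u)}(p)<-w$, then Player~$1$ has such a strategy with $o_\lambda(p')<-N$.
\end{lem}

\begin{proof}
We prove the first statement. If $p$ is terminal, Player~$0$ has won. Otherwise, let $c=2N+1$ and $\tilde p=p+(c,-c)$. Since $y(p)\ge o_{\theta_\lambda(u)}(p)>c$, we have $\tilde p\in\N^2$. Every offset of $\tilde p$ is smaller than that of $p$ by exactly $c$. So $(u,\tilde p)$ is black in $\K_\lambda$ by Theorem~\ref{thm:belt}.

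In $\K$, Player~$0$ copies a winning strategy for $\K_\lambda$ from $(u,\tilde p)$ until an edge with target $v$ is taken. Compared to the simulated play, her energy is larger by $c$ and that of Player~$1$ is smaller by $c$. Hence she does not run out of energy, and the simulated play does not end before the real one. If no edge with target $v$ is taken, she therefore wins. If such an edge leads to $(v,p')$, then the simulated play enters $D_\lambda$ at the black point $p'+(c,-c)$. Theorem~\ref{thm:belt} gives $o_\lambda(p')-c\ge-N$, so $o_\lambda(p')>N$.
\end{proof}

\begin{cor}\label{cor:agree}
If $\lambda=\theta(v)$, then $\theta_\lambda=\theta$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:belt}, the configurations $(v,p')$ in Lemma~\ref{lem:transfer} are winning in $\K$ for the respective player. So, in $\K$, the configuration $(u,p)$ is black if $o_{\theta_\lambda(u)}(p)>w$, and white if $o_{\theta_\lambda(u)}(p)<-w$. Thus $\theta_\lambda(u)$ is the threshold of $u$ in $\K$.
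\end{proof}

We say that $\lambda\in F_n$ is \emph{certified} if $\theta_\lambda(v)=\lambda$ and the following holds.
\begin{itemize}
\item If $\Omega(v)$ is even, Player~$0$ wins $\K[\theta_\lambda,w]$ from every $(v,p)$ with $o_\lambda(p)>N$.
\item If $\Omega(v)$ is odd, Player~$1$ wins $\K[\theta_\lambda,w]$ from every $(v,p)$ with $o_\lambda(p)<-N$.
\end{itemize}
Note that the game being truncated is $\K$, while the belts are those of $\K_\lambda$.

\begin{lem}\label{lem:cert}
If $\Omega(v)$ is even, then $\theta(v)$ is the least certified fraction. If $\Omega(v)$ is odd, it is the largest one.
\end{lem}

\begin{proof}
By duality, we may assume that $\Omega(v)$ is even. For $\lambda=\theta(v)$, we have $\theta_\lambda=\theta$ by Corollary~\ref{cor:agree}. So $\lambda$ is certified by Remark~\ref{rem:trunc} and Theorem~\ref{thm:belt}.

Conversely, let $\lambda$ be certified. We show that Player~$0$ wins $\K$ from every $(v,p)$ with $o_\lambda(p)>N$. By Remark~\ref{rem:unique}, this implies $\theta(v)\le\lambda$.

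She plays in rounds, each of which starts at such a configuration. First, she follows a winning strategy for $\K[\theta_\lambda,w]$. If this game stops and she has not already won, the current configuration $(u,p')$ satisfies $o_{\theta_\lambda(u)}(p')>w$. She then follows the strategy of Lemma~\ref{lem:transfer} until the play reaches some $(v,p'')$ with $o_\lambda(p'')>N$. There, she starts the next round.

If some round is never completed, she wins by the choice of these strategies and prefix-independence. Otherwise, the play visits $v$ infinitely often. Then it never enters a drain, and $v_1,\dots,v_i$ do not recur, as they have no incoming edges. So the largest recurring color is $\Omega(v)$, which is even.
\end{proof}

In a variant of depth $n$, every edge leaving a vertex of $\G$ enters a drain. By Remark~\ref{rem:offset}, the threshold of such a vertex is the minimum of the thresholds of its successors if Player~$0$ owns it, and their maximum otherwise. This is the base case of Algorithm~\ref{alg}.

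\begin{algorithm}[ht]
\begin{algorithmic}
\IF{$i=n$}
  \RETURN the thresholds of $\K$, read off from the drains
\ENDIF
\FOR{$\lambda\in F_n$, in increasing order if $\Omega(v_{i+1})$ is even and in decreasing order otherwise}
  \STATE $\theta_\lambda\leftarrow\mathrm{Thresholds}(\K_\lambda,i+1)$
  \IF{$\lambda$ is certified}
    \RETURN $\theta_\lambda$
  \ENDIF
\ENDFOR
\end{algorithmic}
\caption{$\mathrm{Thresholds}(\K,i)$ for a variant $\K$ of depth $i$.}
\label{alg}
\end{algorithm}

\begin{thm}\label{thm:main}
The thresholds of a two-sided energy parity game can be computed in polynomial space. The winner from a configuration given in binary can be determined in polynomial space, and the winning regions are effectively semilinear.
\end{thm}

\begin{proof}
By downward induction on $i$, Algorithm~\ref{alg} returns the thresholds of $\K$: the first certified fraction is $\theta(v_{i+1})$ by Lemma~\ref{lem:cert}, and then $\theta_\lambda=\theta$ by Corollary~\ref{cor:agree}. The recursion has depth $n$, and each call stores a variant, a fraction, and a threshold function. Whether $\lambda$ is certified can be tested in polynomial space by the second item of Lemma~\ref{lem:trunc}, applied to the dual game if the color is odd.

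In the variant of depth $0$, the drains are unreachable from the vertices of $\G$, so we obtain the thresholds $\theta$ of $\G$. The remaining claims follow from Remark~\ref{rem:trunc} and Lemma~\ref{lem:trunc}, applied to $\G[\theta,n]$.
\end{proof}

The thresholds also answer two questions about unknown initial credit. By Theorem~\ref{thm:belt}, Player~$0$ has a credit $y$ that wins from $v$ against all credits $x$ if and only if $\theta(v)=0$. She has a winning credit against each $x$ if and only if $\theta(v)<1$. So both questions are in $\PSPACE$.

\section{Fair Simulation on One-Counter Nets}\label{sec:sim}

A \emph{B\"uchi one-counter net} $(Q,\Sigma,\Delta,B)$ has finite sets $Q$ of states and $\Sigma$ of letters, transitions $\Delta\subseteq Q\times\Sigma\times\{-1,0,1\}\times Q$, and accepting states $B\subseteq Q$. A transition $(q,a,d,r)$ leads from $(q,x)$ to $(r,x+d)$, provided that $x+d\ge0$.

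The \emph{fair simulation game} starts from configurations $(q,x)$ and $(q',y)$ of two nets $(Q,\Sigma,\Delta,B)$ and $(Q',\Sigma,\Delta',B')$. In each round, Spoiler takes a transition in the first net, and Duplicator takes a transition with the same letter in the second. A player who cannot move loses. Duplicator wins an infinite play if Spoiler visits $B$ only finitely often or she visits $B'$ infinitely often. If she has a winning strategy, then $(q',y)$ \emph{fairly simulates} $(q,x)$.

\begin{thm}\label{thm:fair}
Fair simulation between B\"uchi one-counter nets is effectively semilinear, and deciding it is $\PSPACE$-complete. If transitions may add arbitrary integers written in binary, it is $\EXPSPACE$-complete.
\end{thm}

\begin{proof}
We construct a two-sided energy parity game. Player~$1$ owns the vertices in $Q\times Q'$, and Player~$0$ owns those in $Q\times Q'\times\Sigma$. For $(q,a,d,r)\in\Delta$ and $q'\in Q'$, there is an edge from $(q,q')$ to $(r,q',a)$ with effect $(d,0)$. For $(q',a,d,r')\in\Delta'$ and $r\in Q$, there is an edge from $(r,q',a)$ to $(r,r')$ with effect $(0,d)$. A vertex without outgoing edges receives a loop that decrements the energy of its owner. The vertex $(q,q')$ has color $2$ if $q'\in B'$, and color $1$ if $q\in B$ and $q'\notin B'$. All other vertices have color $0$.

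Taking a disabled transition loses immediately, and a player without an enabled transition is forced to run out of energy. The parity condition expresses Duplicator's objective. So $(q',y)$ fairly simulates $(q,x)$ if and only if $((q,q'),(x,y))$ is black, and Theorem~\ref{thm:main} applies. Binary updates are handled by subdividing edges, with new vertices of color $0$, which makes the arena exponentially larger.

If all states are accepting, fair simulation is ordinary simulation. This is $\PSPACE$-hard for unary updates~\cite{Srba09} and $\EXPSPACE$-hard for binary ones~\cite{JOS23}.
\end{proof}

The same reduction shows that determining the winner in Theorem~\ref{thm:main} is $\PSPACE$-complete. Taking the product of the arena with an automaton yields the following.

\begin{cor}\label{cor:regular}
Simulation games between one-counter nets are decidable for every $\omega$-regular winning condition on the sequence of transitions played. For unary updates, they are $\PSPACE$-complete if the condition is given by a deterministic parity automaton.
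\end{cor}

We also recover the upper bound of~\cite{HLMT16} for weak simulation, where Duplicator may surround her answer by finitely many silent transitions. It suffices to let her take these transitions one at a time and to give color $1$ to her vertices and color $2$ to those of Spoiler. She then has to complete every answer.

\section{Conclusion}

We showed that the belts known from simulation on one-counter nets do not depend on Spoiler winning in finite time. They exist, with width and denominators bounded by the size of the arena, for all prefix-independent Borel conditions. For parity conditions they can be computed in polynomial space, so fair simulation has the same complexity as ordinary simulation. Table~\ref{tab} lists the results for unary updates.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
problem & complexity & upper bound\\
\midrule
strong simulation & $\PSPACE$-complete & \cite{HLMT16}\\
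weak simulation & $\PSPACE$-complete & \cite{HLMT16}\\
\midrule
fair simulation & $\PSPACE$-complete & Theorem~\ref{thm:fair}\\
simulation with a deterministic parity automaton & $\PSPACE$-complete & Corollary~\ref{cor:regular}\\
two-sided energy parity games & $\PSPACE$-complete & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Games with one counter per player and no zero tests.}
\label{tab}
\end{table}

Two natural extensions are undecidable even without parity conditions, namely a second counter for one of the players~\cite{KS22} and zero tests for both players~\cite{JMS99}. In between lies the case where only one counter can be tested for zero. It is decidable for ordinary simulation of a one-counter automaton by a net~\cite{AAHMKT14}. Our proof does not cover it, because Lemma~\ref{lem:travel} needs every path to be available for all counter values.

Two further questions concern the thresholds. We have no lower bound showing that polynomial space is needed to compute them. Also, Theorem~\ref{thm:belt} applies to conditions such as mean-payoff, for which the recursion of Section~\ref{sec:thresholds} is not available and a different way to find the belts is needed.

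\end{document}
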